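# Mostow's Decomposition in Norm Ideals and the Universality of the Hilbert–Schmidt Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larotonda proved that positive invertible Hilbert–Schmidt perturbations of the identity factor uniquely along any closed convex submanifold. We extend this factorization to every norm ideal of compact operators, including the trace class and the ideal of all compact operators. Earlier extensions to these ideals required the linear projection onto the tangent space to have norm one. We show that for orthogonal projections boundedness is sufficient, and also necessary, and we obtain distance estimates with optimal constants. For bounded operators the corresponding statement fails, even with projections of norm arbitrarily close to one. We also prove that a separable Riemannian symmetric space of nonpositive sectional curvature has nonpositive curvature operator, which answers a question of Duchesne. Consequently every simply connected space of this kind, of finite or infinite dimension, embeds in the Hilbert–Schmidt cone as a closed convex submanifold.

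## 1. Introduction

This paper determines when an orthogonal decomposition of a space of self-adjoint compact operators integrates to a factorization of positive operators. We find that the only obstruction is the linear one.

The subject goes back to Mostow [13]. If $\mathfrak m$ is a Lie triple system of symmetric matrices, that is, $[[\mathfrak m,\mathfrak m],\mathfrak m]\subset\mathfrak m$, then each positive definite matrix has a unique expression
$$E(x,v)=e^{x/2}e^ve^{x/2},\qquad x\in\mathfrak m,\quad v\in\mathfrak m^\perp .$$
Larotonda [11, Theorems C and D] proved this for Hilbert–Schmidt operators, with analytic dependence of the factors; see also Tumpach [17]. In that setting $e^x$ is the point of $M=\exp(\mathfrak m)$ nearest to $E(x,v)$.

For other norms this variational description is lost. Porta and Recht [15] treated conditional expectations of $C^*$-algebras. Conde and Larotonda [4] extended their theorem to simply connected Finsler symmetric spaces of semi-negative curvature, which include the cones of the Schatten ideals. They showed that $E$ is a diffeomorphism on $\operatorname{Ran}P\times\ker P$ when $P$ is an idempotent **of norm one** whose range and kernel are invariant under $(\operatorname{ad}x)^2$ for $x\in\operatorname{Ran}P$. This is the result closest to ours. Miglioli [12] iterated it under the same norm hypothesis. That hypothesis is restrictive: in a Schatten class other than the Hilbert–Schmidt class, it already fails for the orthogonal projection onto a generic line (Example 5.1).

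In other directions, [4] contains a metric splitting for uniformly convex norms, where the normal directions need not form a linear space. Andruchow and Larotonda [1] consider orthogonally supplemented Lie triple systems in finite von Neumann algebras, and Koufany and Lim [10] treat finite-dimensional symmetric cones.

### 1.1 Main results

Let $\mathcal J$ be a norm ideal of compact operators and $\mathcal J^h$ its self-adjoint part. Write $G(\mathcal J)$, $U(\mathcal J)$ and $\Sigma(\mathcal J)$ for the invertible, unitary and positive invertible operators in $1+\mathcal J$. Put
$$d_{\mathcal J}(p,q)=\|\ln(q^{-1/2}pq^{-1/2})\|_{\mathcal J}.$$
The Schatten ideals are denoted by $\mathcal S_r$, with $\mathcal S_\infty$ the compact operators. An *orthogonal splitting* $\mathcal J^h=\mathfrak m\oplus\mathfrak n$ consists of a closed Lie triple system and an invariant closed supplement orthogonal to it for the trace (Definition 2.1). Let $P$ be the projection onto $\mathfrak m$ along $\mathfrak n$. In Section 4 we prove our main theorem.

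**Theorem A.** *For every norm ideal $\mathcal J$ and every orthogonal splitting $\mathcal J^h=\mathfrak m\oplus\mathfrak n$, the maps*
$$E:\mathfrak m\times\mathfrak n\to\Sigma(\mathcal J),\qquad \mathfrak m\times\mathfrak n\times U(\mathcal J)\to G(\mathcal J),\quad (x,v,u)\mapsto e^xe^vu,$$
*are real analytic diffeomorphisms. The projection $\Pi_M(E(x,v))=e^x$ onto $M=\exp(\mathfrak m)$ satisfies*
$$d_{\mathcal J}(\Pi_M(p),q)\le\|P\|\,d_{\mathcal J}(p,q),\qquad d_{\mathcal J}(p,\Pi_M(p))\le\|1-P\|\,d_{\mathcal J}(p,q)$$
*for all $p\in\Sigma(\mathcal J)$ and $q\in M$. Both constants are optimal for each splitting.*

The case $\mathcal J=\mathcal S_2$ gives the factorizations of [11]; Remark 4.2 covers the unitized algebra used there. The ideal need not be separable, reflexive or uniformly convex. Compared with [4], we assume orthogonality and impose no restriction on $\|P\|$.

The next theorem shows that the linear hypothesis is necessary.

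**Theorem B.** *Let $\mathfrak m\subset\mathcal S_2^h$ be a closed Lie triple system, $P$ the orthogonal projection onto it, and $\Pi_M$ the nearest point projection of $\Sigma(\mathcal S_2)$ onto $\exp(\mathfrak m)$. Let $\mathcal J$ be a norm ideal in which $\mathcal J\cap\mathcal S_2$ is dense. The following are equivalent.*

1. *$P$ maps $\mathcal J^h\cap\mathcal S_2$ into $\mathcal J$ and is bounded for $\|\cdot\|_{\mathcal J}$.*
2. *The restriction of $\Pi_M$ to $\Sigma(\mathcal J\cap\mathcal S_2)$ extends to a real analytic map $\Sigma(\mathcal J)\to\Sigma(\mathcal J)$.*
3. *This restriction takes values in $\Sigma(\mathcal J)$ and is continuous at $1$ for $\|\cdot\|_{\mathcal J}$.*

*If $\mathcal J\subset\mathcal S_2$, they are also equivalent to $\Pi_M(\Sigma(\mathcal J))\subset\Sigma(\mathcal J)$.*

Compactness is essential in Theorem A. In Section 5 we show that for bounded operators the norm hypothesis of [4] is sharp, even among orthogonal splittings.

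**Theorem C.** *For every $\varepsilon>0$ there is an orthogonal splitting $\mathrm B(H)^h=\mathfrak m\oplus\mathfrak n$, with $\mathfrak m$ commutative, $[\mathfrak m,[\mathfrak m,\mathfrak n]]\subset\mathfrak n$ and $\|P\|\le1+\varepsilon$, for which $E$ is not injective on $\mathfrak m\times\mathfrak n$.*

Finally we ask which spaces occur as the submanifold $M$. By [11, Theorem F], all finite-dimensional symmetric spaces of noncompact type occur, up to rescaling their factors. In infinite dimensions Duchesne [6] classified the symmetric spaces with nonpositive *curvature operator*. He asked whether a fixed sign of the sectional curvature forces the same sign on the curvature operator. In Section 6 we prove

**Theorem D.** *Let $X$ be a separable Riemannian symmetric space of nonpositive sectional curvature. Then $X$ has nonpositive curvature operator. If $X$ is simply connected, then for every $\varepsilon>0$ there are $L>0$ and a bijection $\varphi$ of $X$ onto a closed convex submanifold of $\Sigma(\mathcal S_2)$ which maps geodesics to geodesics and satisfies*
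$$L\,d_X(p,q)\le d_{\mathcal S_2}(\varphi(p),\varphi(q))\le(1+\varepsilon)L\,d_X(p,q).$$

## 2. Background and definitions

Let $H$ be a separable complex Hilbert space, and let $\|\cdot\|$ denote the operator norm. A *norm ideal* is a nonzero two-sided ideal $\mathcal J\subset\mathcal S_\infty$ of $\mathrm B(H)$, complete for a norm which satisfies $\|bac\|_{\mathcal J}\le\|b\|\|a\|_{\mathcal J}\|c\|$ and equals $1$ on rank one projections. Such an ideal is self-adjoint, contains $\mathcal S_1$, and satisfies $\|a\|\le\|a\|_{\mathcal J}\le\|a\|_1$; see [16].

The map $\exp:\mathcal J^h\to\Sigma(\mathcal J)$ is an analytic diffeomorphism. The distance $d_{\mathcal J}$ is invariant under $p\mapsto gpg^*$ for $g\in G(\mathcal J)$.

**Definition 2.1.** A decomposition $\mathcal J^h=\mathfrak m\oplus\mathfrak n$ into closed real subspaces, with projection $P$ onto $\mathfrak m$, is an *orthogonal splitting* if

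* (a) $[[\mathfrak m,\mathfrak m],\mathfrak m]\subset\mathfrak m$ and $[[\mathfrak m,\mathfrak m],\mathfrak n]\subset\mathfrak n$;
* (b) $P$ maps $\mathcal J^h\cap\mathcal S_2$ into itself, and $\operatorname{tr}(P(a)b)=\operatorname{tr}(aP(b))$ on this space.

We use the same definition with $\mathrm B(H)$ in place of $\mathcal J$. The symbol $\|P\|$ always means the norm of $P$ on $\mathcal J^h$.

A symmetric idempotent is contractive for the inner product. Hence, by (b), the restriction of $P$ to $\mathcal J^h\cap\mathcal S_2$ extends to an orthogonal projection of $\mathcal S_2^h$. We denote it again by $P$, and its range by $\mathfrak m_2$. When $\mathcal J=\mathcal S_2$, every closed Lie triple system gives an orthogonal splitting $\mathfrak m\oplus\mathfrak m^\perp$, because $\operatorname{ad}[x,y]$ is skew-symmetric for $x,y\in\mathfrak m$.

We shall use the functions
$$\sigma(s)=\frac{\sinh(s/2)}{s/2},\qquad f(s)=\frac{\cosh(s/2)}{\sigma(s)}=\frac s2\coth\frac s2 .$$
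Let $v$ be bounded and self-adjoint, and put $D=\operatorname{ad}v$. On every norm ideal, $e^{irD}$ is an isometry for real $r$. Thus $D$ has real spectrum. The formula $(c\mp iD)^{-1}=\int_0^\infty e^{-cr}e^{\pm irD}dr$ gives
$$\|(D^2+c^2)^{-1}\|\le c^{-2}\qquad(c>0).\tag{1}$$

Put $c_k=2\pi k$, and let $d\mu(r)=\frac\pi2\cosh^{-2}(\pi r)\,dr$, a probability measure on $\mathbb R$. Then
$$\sigma(D)^{-1}=\int_{\mathbb R}e^{irD}d\mu(r)=\int_{\mathbb R}\cos(rD)\,d\mu(r),\tag{2}$$
$$f(D)=1+\sum_{k\ge1}2(D^2+c_k^2)^{-1}D^2,\qquad \sum_{k\ge1}2c_k^{-2}=\frac1{12}.\tag{3}$$
Indeed, the corresponding classical scalar identities hold locally uniformly for $|\operatorname{Im}s|<2\pi$, so the holomorphic functional calculus applies. The use of formulas such as (2) in operator inequalities is well known [3].

These operators preserve self-adjointness, and their actions on different ideals agree on the intersections. By (2), $\sigma(D)^{-1}$ is a contraction. We also recall that
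$$e^{-v/2}\,d\exp_v(w)\,e^{-v/2}=\sigma(\operatorname{ad}v)w.\tag{4}$$

**Remark 2.2** (Mostow [13]). Let $\mathfrak m$ be a closed Lie triple system and $x,y\in\mathfrak m$. Then $(\operatorname{ad}y)^2$ preserves $\mathfrak m$. By power series and (2), so do $\sigma(\operatorname{ad}y)^{\pm1}$ and $f(\operatorname{ad}y)$. By (4), the curve $y(t)=\ln(e^{tx/2}e^ye^{tx/2})$ solves $\dot y=f(\operatorname{ad}y)x$, and therefore stays in $\mathfrak m$. Thus $e^{x/2}Me^{x/2}=M$, where $M=\exp(\mathfrak m)$. In particular $M$ is geodesically convex.

## 3. Local and global estimates

Throughout this section we fix a norm ideal $\mathcal J$ and an orthogonal splitting $\mathcal J^h=\mathfrak m\oplus\mathfrak n$.

### 3.1 Bounds for the factors

The first lemma is the exponential metric increasing property of Corach, Porta and Recht [5] and Bhatia [2], in a form that controls all ideals at once.

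**Lemma 3.1.** *Let $a,x,v\in\mathcal J^h$ satisfy $e^a=E(x,v)$. There is a linear map $T$ on $\mathcal S_\infty$, preserving self-adjointness and restricting to a contraction on every norm ideal, such that $x+v=Ta$.*

*Proof.* Put $v(t)=\ln(e^{-x/2}e^{ta}e^{-x/2})$, so that $v(0)=-x$ and $v(1)=v$. The operator $u(t)=e^{-v(t)/2}e^{-x/2}e^{ta/2}$ is unitary. Differentiating $e^{v(t)}$ and using (4), we get
$$\sigma(\operatorname{ad}v(t))\,\dot v(t)=u(t)\,a\,u(t)^*.$$
By (2), we may take
$$Tb=\int_0^1\!\!\int_{\mathbb R}e^{irv(t)}u(t)\,b\,u(t)^*e^{-irv(t)}\,d\mu(r)\,dt .$$
The integrand is continuous and of constant norm in any norm ideal containing $b$. ∎

For $a\in\mathcal J^h$, let
$$F_a=\{(x,v)\in\mathfrak m\times\mathfrak n:\ E(x,v)=e^{ta}\text{ for some }t\in[0,1]\}.$$
Eigenvalues are always counted with multiplicity.

**Lemma 3.2.** *The set $F_a$ is bounded. For each $\delta>0$ there is $N$ such that, for all $(x,v)\in F_a$, the operator $v$ has at most $N$ eigenvalues of modulus greater than $\delta$.*

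*Proof.* By Lemma 3.1, $x=tPTa$ and $v=t(1-P)Ta$, with $T$ depending on $(x,v)$. This proves boundedness.

Let $\phi(n)$ be the $\mathcal J$-norm of a projection of rank $n$. This is a nondecreasing function of $n$. If $v$ has $n$ eigenvalues of modulus greater than $\delta$, then $\delta\phi(n)\le\|v\|_{\mathcal J}$. This settles the case $\phi(n)\to\infty$.

Suppose instead that $\phi\le c$. Then $\|b\|_{\mathcal J}\le c\|b\|$ for all $b$ of finite rank, so the spectral truncations of $a$ converge to $a$ in $\mathcal J$. Write $a=a'+a''$, with $a'$ self-adjoint of finite rank and $\|1-P\|\|a''\|_{\mathcal J}\le\delta/2$. Correspondingly $v=v'+v''$, where
$$\|v'\|_2=\|t(1-P)Ta'\|_2\le\|a'\|_2,\qquad\|v''\|\le\delta/2 .$$
If $\xi$ is a unit eigenvector of $v$ for an eigenvalue of modulus greater than $\delta$, then $\|v'\xi\|>\delta/2$. There are therefore at most $4\|a'\|_2^2/\delta^2$ such eigenvalues. ∎

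### 3.2 The differential of the factorization

The invertibility of $dE$ will reduce to that of
$$A_v=Pf(\operatorname{ad}v)|_{\mathfrak m}:\mathfrak m\to\mathfrak m .$$
In $\mathcal S_2$ this operator is invertible because $f\ge1$. To transfer this fact to $\mathcal J$, we split $f(\operatorname{ad}v)-1$ into a small term and a term with values in the trace class.

**Proposition 3.3.** *Let $C=\max(1,\|P\|)$, $\rho>0$ and $\delta=(2C\rho)^{-1}$. Suppose that $v\in\mathcal J^h$, that $\|v\|\le\rho$, and that $v$ has at most $N$ eigenvalues of modulus greater than $\delta$. Then $A_v$ is invertible, and*
$$\|A_v^{-1}\|\le2+4C\omega(1+\omega),\qquad\omega=N\rho^2/3 .$$

*Proof.* Let $v_0$ be the spectral part of $v$ corresponding to those eigenvalues. Then $\|v_0\|\le\rho$, $\|v_0\|_1\le N\rho$ and $\|v-v_0\|\le\delta$. Put $D=\operatorname{ad}v$, $D_0=\operatorname{ad}v_0$ and
$$Z=f(D)-f(D_0),\qquad W=f(D_0)-1 .$$
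By (3) and the resolvent identity,
$$Z=\sum_{k\ge1}2c_k^2\,(D_0^2+c_k^2)^{-1}(D^2-D_0^2)(D^2+c_k^2)^{-1}.$$
On every norm ideal $\|D^2-D_0^2\|\le8\rho\delta$, so (1) gives $\|Z\|\le\frac23\rho\delta\le(2C)^{-1}$. Hence $B=1+PZ$ is invertible on both $\mathfrak m$ and $\mathfrak m_2$, with inverses of norm at most $2$. The two inverses are given by the same Neumann series. They therefore agree on $\mathfrak m\cap\mathcal S_2$ and preserve this space.

For bounded $y$ we have $\|D_0^2y\|_1\le2\rho\cdot2N\rho\|y\|$. Applying (1) and (3) in $\mathcal S_1$, we obtain
$$\|Wy\|_1\le\omega\|y\|\qquad(y\in\mathcal S_\infty).\tag{5}$$

Write $A=Pf(D)$, so that $A=B+PW$ on both $\mathfrak m$ and $\mathfrak m_2$. The operator $D$ is self-adjoint on $\mathcal S_2$, and $f\ge1$ on $\mathbb R$. Thus $A\ge1$ on the Hilbert space $\mathfrak m_2$, where it has a contractive inverse.

Suppose $y\in\mathfrak m$ and $Ay=0$. Then $y=-B^{-1}PWy$, which belongs to $\mathfrak m\cap\mathcal S_2\subset\mathfrak m_2$ by (5). Hence $y=0$, and $A_v$ is injective.

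Given $z\in\mathfrak m$, let $y_0=B^{-1}z\in\mathfrak m$, so that $Ay_0=z+PWy_0$. Since $PWy_0\in\mathfrak m_2$, there is $y_1\in\mathfrak m_2$ with
$$Ay_1=PWy_0,\qquad\|y_1\|_2\le\omega\|y_0\| .$$
This equation can be rewritten as $By_1=PW(y_0-y_1)$. By (5) the right side lies in $\mathfrak m\cap\mathcal S_2$. It follows that $y_1\in\mathfrak m$ and
$$\|y_1\|_{\mathcal J}\le2C\omega\|y_0-y_1\|\le2C\omega(1+\omega)\|y_0\|_{\mathcal J}.$$
Since $A(y_0-y_1)=z$ and $\|y_0\|_{\mathcal J}\le2\|z\|_{\mathcal J}$, the proof is complete. ∎

**Corollary 3.4.** *The differential of $E:\mathfrak m\times\mathfrak n\to\Sigma(\mathcal J)$ is invertible everywhere. For each $a\in\mathcal J^h$, its inverse is uniformly bounded on $F_a$.*

*Proof.* Fix $(x,v)$ and a direction $(y,w)$, both in $\mathfrak m\times\mathfrak n$. Let $g=e^{x/2}$, and let $\dot g$ be its derivative in the direction $y$. Separating the even and odd parts of $(1-e^{-s/2})/s$, we find
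$$g^{-1}\dot g=\frac{1-e^{-\operatorname{ad}x/2}}{\operatorname{ad}x}\,y=\tfrac12y'+k,$$
where
$$y'=\sigma(\operatorname{ad}x)y\in\mathfrak m,\qquad k=\Big[x,\ \frac{1-\cosh(\operatorname{ad}x/2)}{(\operatorname{ad}x)^2}\,y\Big].$$
The operator $k$ is a commutator of two elements of $\mathfrak m$. Hence $k^*=-k$ and $[k,v]\in\mathfrak n$. Now
$$g^{-1}\,dE_{(x,v)}(y,w)\,g^{-1}=\tfrac12(y'e^v+e^vy')+[k,e^v]+d\exp_v(w),$$
and $[k,e^v]=d\exp_v([k,v])$. By (4), the equation $dE_{(x,v)}(y,w)=b$ is equivalent to
$$f(\operatorname{ad}v)y'+w+[k,v]=z,\qquad z:=\sigma(\operatorname{ad}v)^{-1}\big(e^{-v/2}g^{-1}bg^{-1}e^{-v/2}\big).$$
Applying $P$ gives $A_vy'=Pz$. Since $v$ is compact, Proposition 3.3 applies for some $\rho$ and $N$. The unique solution is therefore
$$y=\sigma(\operatorname{ad}x)^{-1}A_v^{-1}Pz\in\mathfrak m,\qquad w=z-f(\operatorname{ad}v)y'-[k,v]\in\mathfrak n .$$
On $F_a$, Lemma 3.2 allows us to choose $\rho$, and then $N$, independently of $(x,v)$. The other operators in these formulas are uniformly bounded because $F_a$ is bounded. ∎

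## 4. Projecting to convex submanifolds in a norm ideal

*Proof of Theorem A.* We use Hadamard's path lifting method. For $a\in\mathcal J^h$, consider the differential equation in $\mathfrak m\times\mathfrak n$
$$\dot\zeta(t)=(dE_{\zeta(t)})^{-1}(ae^{ta}),\qquad\zeta(0)=0 .$$
Its solution satisfies $E(\zeta(t))=e^{ta}$. For $0\le t\le1$ it thus stays in $F_a$, and it has bounded speed by Corollary 3.4. By completeness, it exists on all of $[0,1]$.

Put $\Psi(e^a)=\zeta(1)$. Then $E\circ\Psi=\mathrm{id}$, and $\Psi$ is continuous because solutions depend continuously on parameters. The set where $\Psi\circ E$ agrees with the identity is closed and contains $0$. It is also open, since $E\circ\Psi\circ E=E$ and $E$ is locally injective. So it is all of $\mathfrak m\times\mathfrak n$. Thus $E$ is bijective, and its inverse is analytic by the inverse function theorem.

For $g\in G(\mathcal J)$, the operator $u=e^{-v}e^{-x}g$ is unitary exactly when $gg^*=E(2x,2v)$. This determines $x$, $v$ and $u$ uniquely and analytically, and gives the second diffeomorphism.

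Let $p=E(x,v)$ and $q\in M$. By Remark 2.2, $q=e^{x/2}e^ye^{x/2}$ for some $y\in\mathfrak m$. By invariance of the distance,
$$d_{\mathcal J}(\Pi_M(p),q)=\|y\|_{\mathcal J},\qquad d_{\mathcal J}(p,\Pi_M(p))=\|v\|_{\mathcal J}.$$
Invariance and Lemma 3.1 also give
$$d_{\mathcal J}(p,q)=\|\ln E(-y,v)\|_{\mathcal J}\ge\|v-y\|_{\mathcal J}.$$
Since $-y=P(v-y)$ and $v=(1-P)(v-y)$, both inequalities follow.

Finally, $dE_{(0,0)}(y,w)=y+w$. The factors of $e^{ta}$ are therefore $x=tPa+o(t)$ and $v=t(1-P)a+o(t)$. Taking $q=1$ and letting $t\to0$ shows that neither constant can be lowered. ∎

*Proof of Theorem B.* Recall from [11] that $\Pi_M(E(x,v))=e^x$ for $x\in\mathfrak m$ and $v\in\mathfrak m^\perp$.

Assume (1). The spaces $\mathfrak m\cap\mathcal J$ and $\mathfrak m^\perp\cap\mathcal J$ form an orthogonal splitting for the norm ideal $\mathcal J\cap\mathcal S_2$, equipped with the maximum of the two norms. Moreover, $P$ extends by density to a bounded idempotent on $\mathcal J^h$. Its range and kernel are the closures of those two spaces, so by continuity they form an orthogonal splitting for $\mathcal J$.

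By Theorem A, each $p\in\Sigma(\mathcal J\cap\mathcal S_2)$ has a factorization in $\mathcal J\cap\mathcal S_2$. By uniqueness, this is also its factorization in $\mathcal S_2$ and in $\mathcal J$. The projection that Theorem A provides for $\mathcal J$ is thus the extension required in (2). Clearly (2) implies (3).

Assume (3). For $b\in\mathcal J^h\cap\mathcal S_2$, put $x=Pb$ and $p_b=E(x,b-x)$. Duhamel's formula gives
$$p_b-1=\int_0^1e^{x/2}e^{t(b-x)}\,b\,e^{-(1-t)x}e^{x/2}\,dt .$$
Hence $p_b\in\Sigma(\mathcal J\cap\mathcal S_2)$ and $\|p_b-1\|_{\mathcal J}\le e^{2\|x\|+\|b\|}\|b\|_{\mathcal J}$. Since $e^{Pb}=\Pi_M(p_b)\in\Sigma(\mathcal J)$, we have $Pb\in\mathcal J$.

If $P$ were unbounded, we could choose $b_n$ with $\|b_n\|_{\mathcal J}\to0$ and $\|Pb_n\|_{\mathcal J}=1$. Then $p_{b_n}\to1$ in $\Sigma(\mathcal J)$, whereas $\Pi_M(p_{b_n})\not\to1$. This proves (1).

The proof that $Pb\in\mathcal J$ did not use continuity. When $\mathcal J\subset\mathcal S_2$, boundedness then follows from the closed graph theorem. This gives the last assertion. ∎

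For the Schatten ideals the criterion can be stated directly in terms of $\mathfrak m$.

**Corollary 4.1.** *Let $1\le r\le\infty$, with conjugate exponent $r'$. For a closed Lie triple system $\mathfrak m\subset\mathcal S_r^h$, put*
$$\mathfrak m^\perp=\{v\in\mathcal S_r^h:\operatorname{tr}(vx)=0\text{ for all }x\in\mathfrak m\cap\mathcal S_{r'}\}.$$
*Then $E:\mathfrak m\times\mathfrak m^\perp\to\Sigma(\mathcal S_r)$ is an analytic diffeomorphism if and only if $\mathcal S_r^h=\mathfrak m\oplus\mathfrak m^\perp$.*

*Proof.* Necessity follows by differentiating at $(0,0)$. For sufficiency we check Definition 2.1. Condition (a) holds because $\mathfrak m\cap\mathcal S_{r'}$ is invariant under $\operatorname{ad}[x,y]$ for $x,y\in\mathfrak m$. If $r\le2$, then $\mathfrak m\subset\mathcal S_2\subset\mathcal S_{r'}$, and (b) is immediate.

Let $r>2$, and let $P'$ be the adjoint of $P$, acting on $\mathcal S_{r'}^h\subset\mathcal S_r^h$. Its kernel is the annihilator of $\mathfrak m$, so $\ker P'\subset\mathfrak m^\perp$. Its range is the annihilator of $\mathfrak m^\perp$, which is the weak-$*$ closure of $\mathfrak m\cap\mathcal S_{r'}$. By the Hahn–Banach theorem, $\mathfrak m\cap\mathcal S_{r'}$ is the annihilator of the subset $\ker P'$ of $\mathcal S_r^h$, so it is already weak-$*$ closed. Thus $\operatorname{Ran}P'\subset\mathfrak m$, and $P'=P$ on $\mathcal S_{r'}^h$.

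It follows that $P$ is a symmetric idempotent on a dense subspace of $\mathcal S_2^h$. Its extension to $\mathcal S_2^h$ agrees with $P$, because the inclusion $\mathcal S_2\subset\mathcal S_r$ is continuous. This proves (b). ∎

**Remark 4.2.** The factorizations also hold in the unitized ideal. Define orthogonal splittings of $\mathbb R\oplus\mathcal J^h$ using the inner product $\lambda\lambda'+4\operatorname{tr}(aa')$ of [11]. The map $\iota(\lambda+a)=a\oplus\frac\lambda2$, with values in the operators on $H\oplus\mathbb C$, preserves brackets and orthogonality. Moreover $e^a=E(x,v)$ if and only if $e^{\iota a}=E(\iota x,\iota v)$.

Let $\mathfrak o$ be the space of self-adjoint operators on $H\oplus\mathbb C$ with zero diagonal blocks, and apply Theorem A to the splitting $\iota\mathfrak m\oplus(\iota\mathfrak n\oplus\mathfrak o)$. If $e^{\iota a}=E(\iota x,v')$, then $v'$ is block diagonal, so $v'\in\iota\mathfrak n$, as required.

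## 5. Projecting to flat submanifolds

Commutative subspaces already show the scope and the limits of Theorem A.

**Example 5.1.** Let $\mathfrak m=\mathbb Rx$, with $x\ne0$ self-adjoint of finite rank. Then $Pa=\operatorname{tr}(ax)\,x/\|x\|_2^2$ defines an orthogonal splitting of every norm ideal. On $\mathcal S_r^h$ its norm is $\|x\|_r\|x\|_{r'}/\|x\|_2^2$. For $r\ne2$ this exceeds $1$, unless all nonzero eigenvalues of $x$ have the same modulus.

**Example 5.2.** Let $H=\ell^2(\mathbb Z)$. Let $\mathfrak m$ consist of the real diagonal Hilbert–Schmidt operators whose diagonal has Fourier transform supported in $[-\pi/2,\pi/2]$. Then $P$ extracts the diagonal and convolves it with the sequence $\sin(\pi n/2)/(\pi n)$.

By the theorem of M. Riesz, this convolution is bounded on $\ell^r$ for $1<r<\infty$. It is unbounded on $\ell^1$ and on $c_0$, since its kernel is not summable. By Theorem B, $\Pi_M$ defines an analytic map on $\Sigma(\mathcal S_r)$ exactly when $1<r<\infty$. In particular, some point of $\Sigma(\mathcal S_1)$ has its nearest point in $M$ outside $\Sigma(\mathcal S_1)$.

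The next construction uses the classical fact that the adjacency operator of a regular tree has bounded eigenfunctions with nonreal eigenvalues.

*Proof of Theorem C.* Let $V$ be the vertex set of the $3$-regular tree and $S$ its adjacency operator. Choose $\ell:V\to\mathbb Z$ so that each vertex of level $n$ has one neighbour of level $n-1$ and two of level $n+1$. Then $S(i^\ell)=(i^{-1}+2i)\,i^\ell=i\cdot i^\ell$. Hence $y=\operatorname{Re}((1+i)i^\ell)$ satisfies $S^2y=-y$, and both $y$ and $Sy$ take only the values $\pm1$.

Let $I=V\sqcup V$ and $0<\theta<1/3$. On the real space $\ell^\infty(I)$, define
$$Q(\xi',\xi'')=(\zeta,\theta S\zeta),\qquad\zeta=(1+\theta^2S^2)^{-1}(\xi'+\theta S\xi'').$$
This is an idempotent of norm at most $(1+3\theta)/(1-9\theta^2)=(1-3\theta)^{-1}$. On $\ell^2(I)$ it is the orthogonal projection onto the graph of $\theta S$.

Put $H=\bigoplus_{j\in I}\mathbb C^2$ and $\Delta(\xi)=\bigoplus_j\operatorname{diag}(\xi_j,-\xi_j)$. For $a\in\mathrm B(H)^h$, let $c(a)_j$ be half the difference between the first and second diagonal entries of the $j$-th diagonal block of $a$. Then $P=\Delta\circ Q\circ c$ is an idempotent with commutative range, and $\|P\|\le(1-3\theta)^{-1}$. This is at most $1+\varepsilon$ for small $\theta$.

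For $a,b\in\mathcal S_2^h$ we have $\operatorname{tr}(P(a)b)=2\langle Qc(a),c(b)\rangle$. Thus $\mathfrak m=\operatorname{Ran}P$ and $\mathfrak n=\ker P$ form an orthogonal splitting. A commutator with a diagonal operator has zero diagonal, so $[\mathfrak m,[\mathfrak m,\mathfrak n]]\subset\mathfrak n$.

Consider
$$\xi=(y,\theta Sy)\in\operatorname{Ran}Q,\qquad\eta=(y,\theta^{-1}Sy)\in\ker Q .$$
For each $j$, the numbers $\xi_j$ and $\eta_j$ have the same sign, and $|\eta_j|\ge|\xi_j|>0$. The function $t\coth t$ increases to infinity on $(0,\infty)$. There is therefore a unique $t_j\ge|\eta_j|$ such that
$$t_j\coth t_j=\eta_j\coth\xi_j .\tag{6}$$
Define
$$x=\Delta(\xi),\qquad v=\bigoplus_j\begin{pmatrix}-\eta_j&h_j\\h_j&\eta_j\end{pmatrix},\qquad h_j=\sqrt{t_j^2-\eta_j^2}.$$
Only finitely many different blocks occur, so $v$ is bounded. We have $0\ne x\in\mathfrak m$ and $v\in\mathfrak n$.

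The diagonal entries of the $j$-th block of $E(x,v)$ are
$$e^{\pm\xi_j}\Big(\cosh t_j\mp\frac{\eta_j}{t_j}\sinh t_j\Big),$$
and they are equal by (6). So each block has the form $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\alpha\end{smallmatrix}\right)$, and the same is true of its logarithm. Therefore $a=\ln E(x,v)$ satisfies $c(a)=0$ and belongs to $\mathfrak n$. We obtain two different factorizations, $E(x,v)=E(0,a)$. ∎

## 6. The embedding of symmetric spaces

A *Riemannian symmetric space* is a connected Riemann–Hilbert manifold $X$ in which each point is fixed by an isometry with differential $-1$ at that point. We assume that $X$ is separable. Fix $o\in X$, put $\mathfrak p=T_oX$, and let $R$ be the curvature tensor at $o$, with the convention $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

The tensor $R$ is bounded. Since the curvature is parallel, every operator $A=R(x,y)$ satisfies
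$$[A,R(z,w)]=R(Az,w)+R(z,Aw).\tag{7}$$
Nonpositive sectional curvature means that the symmetric operators $\Lambda_x:y\mapsto R(x,y)x$ are nonnegative. Nonpositive curvature operator means that
$$\sum_{i,j}\langle R(x_i,y_i)x_j,y_j\rangle\ge0\tag{8}$$
for all finite families $x_i,y_i\in\mathfrak p$.

### 6.1 The sign of the curvature operator

In finite dimensions (8) is proved with the Killing form, which is not available here. Instead we show that suitable Killing fields on the dual symmetric space are bounded, and then we average them. We use the following results.

* A Banach–Lie algebra with trivial centre is the Lie algebra of a simply connected Banach–Lie group (van Est and Korthagen [8]).
* In a complete connected Riemann–Hilbert manifold, the points joined to a given point by a minimizing geodesic form a dense set (Ekeland [7]).

**Proposition 6.1.** *If $\Lambda_x\ge0$ for all $x\in\mathfrak p$, then (8) holds.*

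*Proof.* Let $\mathfrak k_0$ be the linear span of the operators $R(x,y)$. By the pair symmetry of $R$, their common kernel is $\{z:R(z,\cdot)=0\}$. Its orthogonal complement is $\mathfrak k_0$-invariant, and (8) depends only on the components in this complement. We may thus assume that the common kernel is zero.

*Step 1: the dual Lie algebra.* Let $\mathfrak k$ be the operator norm closure of $\mathfrak k_0$. On $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with the sum norm, define
$$[A,A']=AA'-A'A,\qquad[A,x]=Ax,\qquad[x,y]=R(x,y).$$
By (7) and the Bianchi identity, $\mathfrak g$ is a Banach–Lie algebra. Its centre is trivial by our reduction. For $x\in\mathfrak p$ we have $(\operatorname{ad}x)^2|_{\mathfrak p}=-\Lambda_x$.

Following [6], define a bilinear form on $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p$ by
$$\beta\Big(A+z,\ \sum_iR(x_i,y_i)+z'\Big)=\sum_i\langle Ax_i,y_i\rangle+\langle z,z'\rangle .$$
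By pair symmetry, $\beta$ is well defined and symmetric. Directly from the definition, $\operatorname{ad}x$ is skew for $\beta$ when $x\in\mathfrak p$. We must prove that $\beta(A,A)\ge0$ for $A\in\mathfrak k_0$.

Let $\Gamma$ be the group generated by the automorphisms $e^{\operatorname{ad}x}$, $x\in\mathfrak p$. For $Y\in\mathfrak g_0$, the exponential series gives
$$e^{t\operatorname{ad}x}Y=Y+z_1(t)+[x,z_2(t)]$$
with smooth curves $z_1,z_2$ in $\mathfrak p$. So $\Gamma$ preserves $\mathfrak g_0$. This formula also allows us to differentiate $\beta(e^{t\operatorname{ad}x}Y,e^{t\operatorname{ad}x}Y')$ by the product rule. The derivative vanishes, so $\Gamma$ preserves $\beta$.

*Step 2: an invariant norm.* For $Y\in\mathfrak g$, put
$$\nu(Y)=\sup_{x\in\mathfrak p}\|(e^{\operatorname{ad}x}Y)_{\mathfrak p}\|\in[0,\infty].$$
Let $G$ be the simply connected group with Lie algebra $\mathfrak g$. The involution $A+z\mapsto A-z$ integrates to $G$. Let $K$ be the identity component of its fixed group, a Lie subgroup with Lie algebra $\mathfrak k$.

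The group $\operatorname{Ad}(K)$ preserves $\mathfrak k$ and $\mathfrak p$, and acts isometrically on $\mathfrak p$. Hence $G/K$ is a homogeneous, and therefore complete, Riemann–Hilbert manifold. Its Levi-Civita connection is the canonical connection of a symmetric space, whose geodesics through the base point are the curves $\exp(tx)K$ with $x\in\mathfrak p$ [14, Example 3.9].

By Ekeland's theorem, the points $\exp(x)K$ are dense in $G/K$. The function $gK\mapsto\|(\operatorname{Ad}(g^{-1})Y)_{\mathfrak p}\|$ is well defined and continuous, so its supremum is $\nu(Y)$. Consequently
$$\nu(\gamma Y)=\nu(Y)\qquad(\gamma\in\Gamma).\tag{9}$$

For a unit vector $x\in\mathfrak p$, the curve $u(t)=(e^{t\operatorname{ad}x}Y)_{\mathfrak p}$ satisfies
$$u(0)=Y_{\mathfrak p},\qquad\dot u(0)=-Y_{\mathfrak k}x,\qquad\ddot u=-\Lambda_xu .$$
Taylor's formula on $[0,1]$ gives $\|Y_{\mathfrak k}x\|\le(2+\|R\|/2)\,\nu(Y)$. Together with (9), this yields
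$$\|\gamma Y\|\le c\,\nu(Y)\qquad(\gamma\in\Gamma),\qquad c=3+\|R\|/2 .\tag{10}$$

For $y\in\mathfrak p$, the hypothesis $\Lambda_x\ge0$ gives $(e^{\operatorname{ad}x}y)_{\mathfrak p}=\cos(\Lambda_x^{1/2})y$, so $\nu(y)\le\|y\|$. By (10), the elements of $\mathfrak p$ have bounded $\Gamma$-orbits. The same is then true of their brackets. Thus $\nu$ is finite on $\mathfrak g_0$.

*Step 3: averaging.* Fix $A=\sum_iR(x_i,y_i)$ and put $c'=c\sum_i\|x_i\|\|y_i\|$. For $Y\in\mathfrak g_0$ and $\gamma\in\Gamma$, inequality (10) gives
$$|\beta(Y,\gamma A)|=|\beta(\gamma^{-1}Y,A)|\le c'\nu(Y).$$
Let $\mathcal C$ be the intersection of $\mathfrak k_0$ with the convex hull of $\Gamma A$. Taking convex combinations and using (9), we get
$$|\beta(Y,Y)|\le c'\nu(Y)\le c'\nu(A)\qquad(Y\in\mathcal C).\tag{11}$$
In particular $\tau=\inf_{Y\in\mathcal C}\beta(Y,Y)$ is finite.

Let $Y\in\mathcal C$ and $x\in\mathfrak p$. Separating even and odd powers, write $e^{\pm\operatorname{ad}x}Y=Y'\pm z$ with $Y'\in\mathfrak k_0$ and $z\in\mathfrak p$. The midpoint $Y'$ belongs to $\mathcal C$. By invariance of $\beta$,
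$$\beta(Y,Y)=\beta(Y',Y')+\|z\|^2\ge\tau+\|z\|^2 .$$
Taking the supremum over $x$ gives $\nu(Y)^2\le\beta(Y,Y)-\tau$.

Now choose $Y_n\in\mathcal C$ with $\beta(Y_n,Y_n)\to\tau$. Then $\nu(Y_n)\to0$, and (11) forces $\tau=0$. Since $A\in\mathcal C$, we conclude that $\beta(A,A)\ge0$. ∎

**Remark 6.2.** The proof uses only the boundedness and the algebraic identities of $R$, so it also applies to $-R$. Hence nonnegative sectional curvature implies nonnegative curvature operator as well.

### 6.2 The embedding in $\Sigma(\mathcal S_2)$

We use Duchesne's classification [6, Theorem 1.8 and the remark following it]. It states that a separable, simply connected symmetric space with nonpositive curvature operator is isometric to the $\ell^2$-product of a Hilbert space $X_0$ and at most countably many spaces $X_i$, $i\ge1$. Each $X_i$ is either an irreducible finite-dimensional symmetric space of noncompact type, or homothetic to the Hilbert–Schmidt analogue of a space in one of the ten classical series.

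*Proof of Theorem D.* The first assertion is Proposition 6.1. If $X$ is simply connected, the classification therefore applies to it.

Each $X_i$ is homothetic to $\exp(\mathfrak m_i)$ with the trace metric, for a closed Lie triple system $\mathfrak m_i$ of self-adjoint Hilbert–Schmidt operators on some space $H_i$. For the classical series, in finite or infinite dimension, we take the self-adjoint part of the Lie algebra in its defining representation, viewing real and quaternionic matrices as complex ones. For each of the finitely many exceptional spaces, we use the adjoint representation [9]. We identify $X_i$ with $\exp(\mathfrak m_i)$, with base point $1$, and write
$$d_{\mathcal S_2}^2=\lambda_i\,d_{X_i}^2,\qquad\lambda_i>0 .$$

We claim that the numbers $\lambda_i$ are bounded. For the trace metric, the plane spanned by orthonormal $x,y\in\mathfrak m_i$ has curvature $-\frac14\|[x,y]\|_2^2$. In each classical series there are finitely many smallest noncommutative members, and every other noncommutative member contains one of them as a corner. So there is a universal constant $\kappa>0$ such that each $\exp(\mathfrak m_i)$ has a plane of curvature at most $-\kappa$. For the metric of $X_i$, that plane has curvature at most $-\kappa\lambda_i$. Since $X_i$ is totally geodesic in $X$, we obtain $\lambda_i\le\|R\|/\kappa$.

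Choose $L>0$ with $\lambda_i\le\varepsilon L^2$ for all $i$, and put $n_i=\lceil L^2/\lambda_i\rceil$. Then
$$L^2\le n_i\lambda_i\le(1+\varepsilon)L^2 .\tag{12}$$
Identify $X_0$ with the real diagonal Hilbert–Schmidt operators on a space $H_0$. On $H_0\oplus\bigoplus_iH_i^{\oplus n_i}$, define
$$\varphi\big(x_0,(e^{x_i})_i\big)=e^{Lx_0}\oplus\bigoplus_i(e^{x_i})^{\oplus n_i}.$$

Let $\mathfrak m$ be the space of all Hilbert–Schmidt operators of the form $x_0\oplus\bigoplus_ix_i^{\oplus n_i}$, with $x_0\in X_0$ and $x_i\in\mathfrak m_i$. It is a closed Lie triple system, so $\exp(\mathfrak m)$ is a closed convex submanifold by Remark 2.2. By (12), $\varphi$ is a bijection of $X$ onto $\exp(\mathfrak m)$.

Geodesics on both sides are computed factor by factor, so $\varphi$ preserves them. Finally,
$$d_{\mathcal S_2}(\varphi(p),\varphi(q))^2=L^2d_{X_0}(p_0,q_0)^2+\sum_in_i\lambda_i\,d_{X_i}(p_i,q_i)^2,$$
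and (12) gives the stated inequalities. ∎
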